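\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BC}{\mathbb C}
\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}
\newcommand{\CF}{\mathcal F}
\newcommand{\CO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fj}{\mathfrak j}
\newcommand{\kk}{\mathbf k}
\newcommand{\kb}{\bar{\mathbf k}}
\newcommand{\tG}{\widetilde G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}

\newtheorem{theorem}{Theorem}[section]
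\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A converse to Kazhdan's theorem]{Integral Hecke algebras and a converse to Kazhdan's theorem on close local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split connected reductive group, not a torus, over a non-archimedean local field $F$ of residue characteristic $p$, and let $K_n$ be the $n$-th congruence subgroup of $G(\CO_F)$. The Hecke algebra $\CH(G(F),K_n)$ is known to depend only on $\CO_F/\fp_F^n$. The purpose of this paper is to prove the converse for integral coefficients.

The first main result says that the abstract ring $\CH_{\BZ_p}(G(F),K_n)$ determines $\CO_F/\fp_F^n$. This holds when the residue field has more than $9$ elements (with $p$ odd if $G$ has a factor of type $A_1$), and for $\SL_d$, $d\geq 4$, over every local field.

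The other two results concern $p$-adic fields at deep level, with any residue field. For split groups, the category of modules over the integral Hecke algebra already determines $F$. For isotropic almost simple groups, split or not, the integral Hecke algebra of an Iwahori congruence subgroup determines $F$. The proofs rest on an action of the Hecke algebra on algebraic representations of $G$ modulo $\fp_F^n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hecke algebras over close local fields}
Let $F$ be a non-archimedean local field with ring of integers $\CO$, maximal ideal $\fp$ and residue field $\kk$ of cardinality $q$ and characteristic $p$. Let $G$ be a connected reductive group over $F$ and $J\subset G(F)$ a compact open subgroup. We write $\CH(G(F),J)$ for the convolution ring of compactly supported $J$-biinvariant functions $G(F)\to\BZ$, where $J$ has volume $1$, and $\CH_A(G(F),J)$ for its extension of scalars to a ring $A$.

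Suppose that $G$ is split, and put $K_n=\ker(G(\CO)\to G(\CO/\fp^n))$. Kazhdan \cite{Kaz} proved that $\CH_\BC(G(F),K_n)$ depends only on $\CO/\fp^l$ for some $l\geq n$, and conjectured that $l=n$ suffices. Building on Howe's presentation \cite{How} and on Lemaire's work for general linear groups \cite{Lem}, Ganapathy \cite[\S 3]{Gan15} proved the conjecture. Her isomorphism matches characteristic functions of double cosets, so it is defined over $\BZ$. Ganapathy and He \cite{GH} then gave a presentation of the ring $\CH(G(F),I_n)$ for arbitrary $G$, where $I_n$ is the $n$-th congruence subgroup of an Iwahori subgroup. Isomorphisms over close fields for non-split groups were obtained in \cite{Gan22,Gan26}.

These results bound from above what a Hecke algebra can know about $F$. Karemaker \cite[\S 5.3]{Kar} asked exactly what it does know. With complex coefficients and all levels at once, the answer can be very little: she showed that the Hecke algebras of $\GL_2$ over any two $p$-adic fields are Morita equivalent. She recovered the field from isomorphisms that are isometries for the $L^1$-norm (see also \cite{CK}); these come from isomorphisms of the groups themselves. The situation on the Galois side is similar. The absolute Galois group does not determine a $p$-adic field \cite{Yam}, but it does so together with its ramification filtration \cite{Moc}.

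\subsection{Recovering the field}
We show that no extra structure is needed if the coefficients are integral at $p$. Let $F'$ be a second local field of residue characteristic $p$. Objects attached to $F'$ carry a prime.

\begin{theorem}\label{thm:main}
Let $G$ be a split connected reductive group over $\BZ$ that is not a torus, and let $n,n'\geq1$. Assume one of the following.
\begin{enumerate}
\item[(A)] $q>9$, and $p\neq 2$ if $G$ has a simple factor of type $A_1$.
\item[(B)] $G=\SL_d$ and $(d,q)\notin\{(2,2),(2,3),(2,5),(3,2)\}$.
\end{enumerate}
Then the following are equivalent.
\begin{enumerate}
\item The rings $\CO/\fp^n$ and $\CO'/\fp'^{n'}$ are isomorphic.
\item The rings $\CH(G(F),K_n)$ and $\CH(G(F'),K'_{n'})$ are isomorphic.
\item The rings $\CH_{\BZ_p}(G(F),K_n)$ and $\CH_{\BZ_p}(G(F'),K'_{n'})$ are isomorphic.
\end{enumerate}
\end{theorem}

The implication $(1)\Rightarrow(2)$ is Ganapathy's theorem, and the new statement is $(3)\Rightarrow(1)$. It says that the closeness in Kazhdan's conjecture is necessary, even for isomorphisms that ignore the double cosets. If $F$ is $p$-adic and $n$ is large, Krasner's lemma then shows that this one ring distinguishes $F$ from all other local fields of residue characteristic $p$.

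At deep level we can drop (A) and (B), and go further in two directions.

\begin{theorem}\label{thm:morita}
Let $G$ be a split connected reductive group over $\BZ$ that is not a torus. Let $F,F'$ be non-isomorphic finite extensions of $\BQ_p$. Then $\CH_{\BZ_p}(G(F),K_n)$ and $\CH_{\BZ_p}(G(F'),K'_{n'})$ are not Morita equivalent when $n$ and $n'$ are large enough.
\end{theorem}

\begin{theorem}\label{thm:iwahori}
Let $F,F'$ be non-isomorphic finite extensions of $\BQ_p$. Let $G,G'$ be connected reductive groups over $F,F'$ whose derived groups are absolutely almost simple, isotropic and of the same dimension. Then $\CH_{\BZ_p}(G(F),I_n)$ and $\CH_{\BZ_p}(G'(F'),I'_{n'})$ are not isomorphic when $n$ and $n'$ are large enough.
\end{theorem}

In particular, integral Hecke modules separate $p$-adic fields that have isomorphic absolute Galois groups. The bounds on the level in Theorems \ref{thm:morita} and \ref{thm:iwahori} are not effective. We do not know whether Theorem \ref{thm:main} remains true for Morita equivalences, for coefficients in $\mathbb F_p$, or in the cases left out by (A) and (B).

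\subsection{Obstacles and strategy}
An abstract isomorphism need not respect supports, nor the subgroup $G(\CO/\fp^n)$ of the group of units. It does transport modules. The modules coming from smooth representations are in general large and hard to recognize, so we use others. There are three steps.

\begin{enumerate}
\item Let $\rho$ be a small algebraic representation of $G$ and $d(g)=\#K_ngK_n/K_n$. We let $K_ngK_n$ act by $d(g)\rho(g)$. For a semigroup of integral matrices, this is the usual action of Hecke operators on $H^0$. The point is that $d(g)$ absorbs the denominators of $\rho(g)$, so that the whole Hecke ring acts modulo $\fp^n$. This is done in \S\ref{sec:alg}.
\item We determine the finite-dimensional simple modules in characteristic $p$, in \S\ref{sec:modp}. This tells us what the modules of (1) look like after transport. The operators involved are those of Herzig's work \cite{Her} on mod $p$ representations.
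\item In \S\ref{sec:rigid} we show that a small Hecke module over a finite local ring $C$ gives a ring homomorphism $\CO/\fp^n\to C$. So an isomorphism of Hecke rings gives homomorphisms between the two truncated rings in both directions, which suffices. The idea of recovering a ring from deformations of a representation of $\SL_d$ over it is due to Dorobisz \cite{Dor} and Eardley--Manoharmayum \cite{EM}. Reading a ring homomorphism off a root subgroup goes back to Borel--Tits \cite{BT}; see also \cite{Rap}.
\end{enumerate}

In \S\ref{sec:deep} we replace (3) by a passage to the limit in $n$, which turns Hecke modules into finite-dimensional $p$-adic representations of $G(F)$.

\section{Preliminaries}

\subsection{Notation}
Fix a uniformizer $\varpi$ of $F$ and an algebraic closure $\kb$ of $\kk$. We write $[a]$ for Teichm\"uller lifts. The group $G$ is split and not a torus, except where we say otherwise. Put
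$$R=\CO/\fp^n,\qquad K=G(\CO),\qquad \CH=\CH(G(F),K_n).$$
Fix a split maximal torus $T$, of dimension $r$, and a Borel subgroup $B\supset T$. Let $\Delta$ be the set of simple roots, $W$ the Weyl group and $X^+$ the monoid of dominant cocharacters. For $\lambda\in X^+$, let $P_\lambda=L_\lambda N_\lambda\supset B$ be the associated parabolic subgroup, $\bar P_\lambda=L_\lambda\bar N_\lambda$ its opposite and $W_\lambda$ the stabilizer of $\lambda$. Put $\ell(\lambda)=\sum_{\gamma>0}\la\gamma,\lambda\ra$. We also write $\lambda$ for $\lambda(\varpi)$, so that $G(F)=\bigsqcup_{\lambda\in X^+}K\lambda K$. Let $\tG=\prod_i G_i$ be the simply connected cover of the derived group, with almost simple factors $G_i$.

\subsection{Structure constants}
Here $G$ may be any reductive group and $J$ any compact open subgroup. Let $T_g$ be the characteristic function of $JgJ$, and $d(g)=\#JgJ/J$. Write
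$$T_gT_h=\sum_x c_xT_x,$$
where the double coset representatives are chosen of the form $x=gj_xh$ with $j_x\in J$. For $J=K_n$ and $g\in K\lambda K$ we have $d(g)=q^{\ell(\lambda)}$.

\begin{lemma}\label{lem:div}
We have $\sum_xc_xd(x)=d(g)d(h)$. Each $c_xd(x)$ is divisible by $d(g)$ and by $d(h)$.
\end{lemma}

\begin{proof}
The equality follows by integrating $T_gT_h$. Next,
$$c_xd(x)=\iint T_g(y)T_h(z)T_x(yz)\,dy\,dz.$$
The integral over $z$ is an integer, constant for $y\in JgJ$. The integral over $y$ is an integer, constant for $z\in JhJ$.
\end{proof}

If $\rho$ is a representation of $G(F)$ and $A(g)=d(g)\rho(g)$, it follows that
\begin{equation}\label{eq:error}
\sum_xc_xA(x)-A(g)A(h)=\sum_xc_xd(x)\,\rho(g)\bigl(\rho(j_x)-1\bigr)\rho(h).
\end{equation}

\subsection{Truncated valuation rings}

\begin{lemma}\label{lem:both}
Let $R'=\CO'/\fp'^{n'}$. Suppose that $p\neq0$ in $R$ and that there are ring homomorphisms $R\to R'$ and $R'\to R$. Then $R\cong R'$.
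\end{lemma}

\begin{proof}
The residue fields embed in each other, and $p\ne0$ in $R'$. Let $e,e'$ be the valuations of $p$ in $R,R'$. If the image of $\varpi$ in $R'$ has valuation $v$, then $ev=e'$. By symmetry $e'$ divides $e$, so $v=1$. Hence $R\to R'$ is surjective. So is $R'\to R$, and the rings are finite.
\end{proof}

\subsection{Small representations}\label{sec:small}
Let $\delta_i\leq\dim G_i$ be the rank of the Weyl module of $G_i$ whose highest weight is the highest short root. Then $\delta_i=3$ in type $A_1$, $\delta_i>3$ in the other types, and $\delta_i=7$ in type $G_2$. Put $\delta=\min\delta_i$, and let $Y$ be one of these Weyl modules over $\BZ$ of rank $\delta$. The group $G$ acts on $Y$ through its adjoint quotient.

The nonzero weights of $Y$ are the short roots of one factor, each with multiplicity one. So exactly one composition factor of the $G(\kk)$-module $Y\otimes\kb$ has dimension greater than $1$, and the others are trivial. If $\delta=3$, then $Y\otimes\kb$ has length $1$ for odd $p$ and length $2$ for $p=2$.

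\begin{lemma}\label{lem:small}
Let $V$ be a nontrivial irreducible $\kb$-representation of $G_i(\kk)$ with $\dim V\leq\delta_i$. Then $V$ is a Frobenius twist of an irreducible algebraic representation $L(\xi)$ with $p$-restricted highest weight $\xi$. For all weights $\mu$ of $L(\xi)$ and all roots $\gamma$ we have $|\la\mu,\gamma^\vee\ra|\leq b$, where $b=3$ if $p=3$ and $G_i$ has type $G_2$, and $b=2$ otherwise.
\end{lemma}

\begin{proof}
A nontrivial algebraic representation $U$ gives a map $G_i\to\SL(U)$ with finite kernel. Hence
\begin{equation}\label{eq:square}
(\dim U)^2>\dim G_i.
\end{equation}
So only one nontrivial factor occurs in Steinberg's tensor product decomposition of $V$. The restricted $L(\xi)$ of dimension at most $\dim G_i$ are listed in \cite[\S\S 4--5 and Appendix A]{Lub}. They satisfy $\la\xi,\gamma^\vee\ra\leq2$ for all $\gamma$, except when $\xi$ is the highest root of $G_2$. In that case the bound is $3$, and $\dim L(\xi)=14$ unless $p=3$.
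\end{proof}

\section{Algebraic representations as Hecke modules}\label{sec:alg}

Let $\rho$ be an algebraic representation of $G$ on a free $\CO$-module $L$ of finite rank. Let $\|\cdot\|$ be the operator norm on $\End(L\otimes F)$, and $|\cdot|$ the absolute value of $F$. We view $d(g)$ as an element of $F$ and put $A(g)=d(g)\rho(g)$.

\begin{proposition}\label{prop:taut}
Suppose that $|d(g)|\,\|\rho(g)\|^2\leq1$ for all $g\in G(F)$. Then $T_g\mapsto A(g)$ makes $L/\fp^nL$ an $\CH$-module.
\end{proposition}

\begin{proof}
We have $\|A(g)\|\leq|d(g)|^{1/2}\leq1$. Since $\rho(K_n)\equiv1\bmod\fp^n$, the class of $A(g)$ modulo $\fp^n$ depends only on $K_ngK_n$. By Lemma \ref{lem:div},
$$|c_xd(x)|\leq|d(g)|^{1/2}|d(h)|^{1/2}\leq\|\rho(g)\|^{-1}\|\rho(h)\|^{-1}.$$
So every term on the right of \eqref{eq:error} lies in $\fp^n\End(L)$.
\end{proof}

\begin{corollary}\label{cor:taut}
The conclusion of Proposition \ref{prop:taut} holds for the standard representation of $\SL_d$. It holds for $L=Y\otimes\CO$, except possibly when $\delta=3$ and $F=\BQ_2$.
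\end{corollary}

\begin{proof}
Since $|q|\leq|\varpi|$, the hypothesis of the proposition holds if $\ell(\lambda)\geq-2\la\mu,\lambda\ra$ for all weights $\mu$ of $L$ and all $\lambda\in X^+$. The highest root $\theta$ of a factor of rank at least $2$ is a sum of two distinct positive roots, so $\ell(\lambda)\geq2\la\theta,\lambda\ra$. This treats $Y$ for $\delta>3$ and the standard representation for $d\geq3$. The case of $\SL_2$ is immediate. If $\delta=3$, the hypothesis holds as soon as $|q|\leq|\varpi|^2$, that is, for $F\neq\BQ_p$.

It remains to treat $\delta=3$ and $F=\BQ_p$ with $p$ odd. Here $L=\mathfrak{sl}_2(\BZ_p)$. The map $G\to\PGL_2$, $g\mapsto\bar g$, is surjective on congruence subgroups. Push-forward of measures is thus a homomorphism of Hecke rings, given by $T_g\mapsto (d(g)/d(\bar g))\,T_{\bar g}$. So we may assume that $G=\PGL_2$.

Then $\|\rho(g)\|=|d(g)|^{-1}$, so $A(g)$ is integral. The ring $\CH$ is generated by the $T_g$ with $d(g)\leq p$. It therefore suffices to show that \eqref{eq:error} vanishes modulo $p^n$ when $d(g)=p$ and $d(h)=p^m$ with $m\geq1$. The term indexed by $x$ is
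$$p^{-m-1}c_xd(x)\,A(g)\bigl(\rho(j_x)-1\bigr)A(h).$$
If $A(g)A(h)\not\equiv0\bmod p$, then $d(x)=p^{m+1}$ and we are done.

Suppose that $A(g)A(h)\equiv0\bmod p$. Modulo $p$, the image of $A(h)$ is an isotropic line $D$ for the Killing form, and the kernel of $A(g)$ is the orthogonal complement of an isotropic line. This kernel contains $D$, so it equals $D^\perp$. Now $\rho(j_x)-1\equiv p^n\ad(X)\bmod p^{n+1}$ for some $X\in L$, and $\ad(X)D\subset D^\perp$. Hence $A(g)(\rho(j_x)-1)A(h)\equiv0\bmod p^{n+1}$. We conclude because $p^m$ divides $c_xd(x)$.
\end{proof}

\section{The Hecke algebra in characteristic $p$}\label{sec:modp}

\subsection{Multiplication modulo $p$}
For $k\in K$ we write $k$ for $T_k$, and for $\lambda\in X^+$ we write $t_\lambda$ for $T_\lambda$. Then $T_{k\lambda k'}=kt_\lambda k'$. The Iwahori decomposition of $K_n$ gives $t_\lambda t_\mu=t_{\lambda+\mu}$.

\begin{lemma}\label{lem:mult}
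Let $\lambda,\mu\in X^+$ and $k\in K$.
\begin{enumerate}
\item If $k=ab$ with $a\in P_\lambda(\CO)$ and $b\in\bar P_\mu(\CO)$, then $\lambda a\lambda^{-1}$ and $\mu^{-1}b\mu$ lie in $K$, and $t_\lambda kt_\mu=(\lambda a\lambda^{-1})\,t_{\lambda+\mu}\,(\mu^{-1}b\mu)$.
\item If $k\notin P_\lambda(\CO)\bar P_\mu(\CO)$, then $t_\lambda kt_\mu\in p\CH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. For (2), let $Q$ be generated by $K_n$ and the root subgroups $U_\gamma(\fp^{n-1})$ with $\la\gamma,\lambda\ra>0$. Define $\bar Q$ likewise, using the roots with $\la\gamma,\mu\ra<0$. These are pro-$p$ groups, normalized by $P_\lambda(\CO)K_1$ and by $K_1\bar P_\mu(\CO)$ respectively. The function $t_\lambda$ is right $Q$-invariant, and $kt_\mu$ is left $k\bar Qk^{-1}$-invariant. So their convolution is divisible by the index $[Q\cap k\bar Qk^{-1}:K_n]$, which is a power of $p$.

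By the Bruhat and Iwahori decompositions, $k\in P_\lambda(\CO)wK_1\bar P_\mu(\CO)$ with $w\notin W_\lambda W_\mu$. The index is then $[Q\cap w\bar Qw^{-1}:K_n]$. Since $\lambda$ and $w\mu$ lie in no common closed Weyl chamber, some root $\gamma$ satisfies $\la\gamma,\lambda\ra>0>\la\gamma,w\mu\ra$. So $Q\cap w\bar Qw^{-1}$ contains $U_\gamma(\fp^{n-1})$, and the index is not $1$.
\end{proof}

\subsection{Serre weights}
A \emph{Serre weight} is an irreducible $\kb$-representation $V$ of $G(\kk)$, or equivalently of $K$. We recall some facts from \cite[Proposition 2.2, Lemmas 2.3 and 2.5]{Her}, applied to the Borel subgroup opposite to $B$.

After passing to a $z$-extension, $V$ is the restriction of an irreducible algebraic representation with $q$-restricted highest weight. It is irreducible under $\tG(\kk)$. Let $W_V$ be the stabilizer in $W$ of its lowest weight $\nu$. For $\lambda\in X^+$, let $E_\lambda\in\End(V)$ be the projection onto the sum of the weight spaces on which $\la\cdot,\lambda\ra$ is minimal. It factors through the $N_\lambda(\kk)$-coinvariants, and its image is $V^{\bar N_\lambda(\kk)}$. The map $V\mapsto E_\lambda V$ is a bijection from the Serre weights with $W_V\subset W_\lambda$ to the Serre weights of $L_\lambda$.

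Put $X_V=\{\lambda\in X^+: W_V\subset W_\lambda\}$. If $W_V$ is generated by $s$ simple reflections, then the monoid algebra $\kb[X_V]$ is a domain of dimension $r-s$. We write $e^\lambda$ for its basis elements.

\begin{proposition}\label{prop:simple}
There is a surjective homomorphism
$$\CH\otimes\kb\longrightarrow\prod_V\End(V)\otimes\kb[X_V],$$
where $V$ runs over the Serre weights. Its $V$-component sends $kt_\lambda k'$ to $kE_\lambda k'\otimes e^\lambda$ if $\lambda\in X_V$, and to $0$ otherwise. Its kernel is the common annihilator of the finite-dimensional simple modules.
\end{proposition}

\begin{proof}
We have $K\cap\lambda K\lambda^{-1}=\bar N_\lambda(\CO)L_\lambda(\CO)\cdot\lambda N_\lambda(\CO)\lambda^{-1}$. Hence $hE_\lambda=E_\lambda\cdot\lambda^{-1}h\lambda$ for $h$ in this group, and the map is well defined. Together with $E_\lambda E_\mu=E_{\lambda+\mu}$, this shows that it respects Lemma \ref{lem:mult}(1).

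For Lemma \ref{lem:mult}(2), let $\lambda,\mu\in X_V$ and $w\in W$ with $E_\lambda wE_\mu\neq0$. Then the faces of the weight polytope of $V$ that minimize $\lambda$ and $w\mu$ meet, so they share a vertex. This means $u\nu=wu'\nu$ for some $u\in W_\lambda$ and $u'\in W_\mu$, whence $w\in W_\lambda W_\mu$. So the map is a homomorphism. It is surjective because $\kb[K]$ surjects onto $\prod_V\End(V)$ and $E_\lambda\neq0$.

The target is separated by its finite-dimensional simple modules. It remains to show that every finite-dimensional simple module $M$ of $\CH\otimes\kb$ factors through it.

By Lemma \ref{lem:mult}, the two-sided ideal $\CI_\lambda$ generated by $t_\lambda$ is spanned by the $kt_{\lambda+\mu}k'$ with $\mu\in X^+$, and $\CI_\lambda\CI_\mu\subset\CI_{\lambda+\mu}$. Let $\CF=\{\lambda\in X^+:t_\lambda M\neq0\}$. For $\lambda\in\CF$, the ideal $\CI_\lambda$ surjects onto $\End(M)$. It follows that $\lambda+\mu\in\CF$ if and only if $\lambda,\mu\in\CF$.

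Choose $\lambda\in\CF$ with $L_\lambda$ minimal and with $\la\gamma,\lambda\ra\geq n$ for all roots $\gamma$ of $N_\lambda$. Let $\mu\in\CF$. Then $\mu$ is central in $L_\lambda$, so $t_\mu$ commutes with $L_\lambda(\CO)$. Moreover $t_{\lambda+\mu}$ is left $\bar N_\lambda(\CO)$-invariant and right $N_\lambda(\CO)$-invariant. Applying Lemma \ref{lem:mult} twice, we obtain:

\smallskip
(a) Modulo the ideals $\CI_\eta$ with $\eta\notin\CF$, the space $t_\lambda\CI_\lambda t_\lambda$ is spanned by the elements $zt_{3\lambda+\mu}$ with $z\in L_\lambda(\CO)$ and $\mu\in\CF$.
\smallskip

Put $M_0=t_\lambda M$. The image of $t_\lambda\CI_\lambda t_\lambda$ in $\End(M)$ consists of all maps $M\to M_0$ that vanish on $\ker t_\lambda$. By (a), each $t_\mu$ with $\mu\in\CF$ commutes with these maps. So it acts on $M_0$ by a scalar $c(\mu)$, and $c(\mu)\ne0$ because $\lambda+\mu\in\CF$. In particular $t_\lambda/c(\lambda)$ is a projection onto $M_0$. By (a) again, $L_\lambda(\CO)$ spans $\End(M_0)$. Thus $M_0$ is a Serre weight of $L_\lambda$.

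Let $V$ be the Serre weight with $W_V\subset W_\lambda$ and $E_\lambda V\cong M_0$. Then $\CF\subset X_V$, and the extension of $c$ by zero is a character of $\kb[X_V]$. It makes $V$ a simple $\CH\otimes\kb$-module, killed by $\CI_\eta$ for $\eta\notin\CF$. By (a), an element of $t_\lambda\CI_\lambda t_\lambda$ kills $M$ if and only if it kills $V$. If $M$ and $V$ were not isomorphic, $\CI_\lambda$ would surject onto $\End(M)\times\End(V)$, which contradicts this. So $M\cong V$.
\end{proof}

\begin{corollary}\label{cor:simple}
\begin{enumerate}
\item Every finite-dimensional simple $\CH\otimes\kb$-module is a Serre weight as a representation of $K$.
\item Let $\CH'=\CH(G(F'),K'_{n'})$. If $\CH/p\CH$ and $\CH'/p\CH'$ are Morita equivalent, then $q=q'$, and the equivalence matches the one-dimensional modules over $\kb$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is clear. In (2), the equivalence matches the factors in Proposition \ref{prop:simple}, and hence their centers $\kb[X_V]$. Exactly $(q-1)^r$ of these have dimension $r$. Moreover $\dim\kb[X_V]=r-\#\Delta$ if and only if $\dim V=1$.
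\end{proof}

\section{Rigidity of small modules}\label{sec:rigid}

In this section $C$ is a finite commutative local ring with maximal ideal $\fm$ and a residue field of $q$ elements.

\subsection{The group $\SL_2$}

\begin{lemma}\label{lem:sl2}
Let $q>9$ and $m\in\{1,2\}$ with $m<p$. Let $\SL_2(R)$ act linearly on a free $C$-module $M$. Suppose that $M/\fm M\cong\Sym^m\kk^2$ for some identification of $C/\fm$ with $\kk$. Then there is a ring homomorphism $R\to C$.
\end{lemma}

\begin{proof}
Let $x(u)$, $y(u)$ and $h(u)$ be the operators by which
$\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}u&0\\0&u^{-1}\end{smallmatrix}\right)$ act. The characters $a^{m-2i}$ of $\kk^\times$, for $0\leq i\leq m$, are distinct. So $M$ has a basis $v_0,\dots,v_m$ with $h([a])v_i=[a]^{m-2i}v_i$. All the $h(u)$ are diagonal in this basis, and the matrix entries of $x$ satisfy
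\begin{equation}\label{eq:wt}
x_{ij}([a]^2u)=[a]^{2(j-i)}x_{ij}(u).
\end{equation}
We show that

\smallskip
(a) $x(u)$ is upper unitriangular for all $u\in R$.
\smallskip

Let $\fa\subset\fm$ be the ideal generated by the entries of all the $x(u)-1$ on or below the diagonal. Suppose that $\fa\neq0$. Choose $i\geq j$, with $s=i-j$ maximal, such that $u\mapsto(x(u)-1)_{ij}$ is nonzero modulo $\fm\fa$. This map is additive modulo $\fm\fa$. Indeed, each product $(x(u)-1)_{il}(x(u')-1)_{lj}$ lies in $\fa^2$ if $j\leq l\leq i$, and otherwise one of its factors lies in $\fm\fa$ by maximality.

Composing with a linear form on $\fa/\fm\fa$ and using \eqref{eq:wt}, we get a nonzero additive map $\varphi:R/pR\to\kk$ with $\varphi(a^2u)=a^{-2s}\varphi(u)$ for $a\in\kk^\times$. On a $\kk$-line where it is nonzero, $\varphi$ is a linear combination of the maps $c\mapsto c^{p^t}$ with $p^t\leq q/p$. Hence $q-1$ divides $2(p^t+s)$ for some such $t$. For odd $p$ this is impossible, since $2(q/p+2)<q-1$. For $p=2$ it is impossible, since $q-1$ is odd and $q/2+1<q-1$. This proves (a).

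Conjugating by a Weyl element, we see that $y(u)$ is lower unitriangular. So $f=x_{01}$ and $g=y_{10}$ are additive, and $f(1)$ and $g(1)$ are units. We show that $\phi=f/f(1)$ is multiplicative.

Let $p$ be odd. Conjugation by $h(u)$ shows that $f(u^2v)$ is $f(v)$ times a scalar depending only on $u$. So $\phi(u^2v)=\phi(u^2)\phi(v)$ for $u\in R^\times$ and $v\in R$. The set of $u$ such that $\phi(uv)=\phi(u)\phi(v)$ for all $v$ is a subring containing the squares of units. It is therefore $R$.

Let $p=2$, so that $m=1$. If $w=1+uv$ is a unit, then $x(u)y(v)=y(v/w)h(w)x(u/w)$. Comparing top left entries, we see that $f(u)g(v)$ depends only on $uv$, and so equals $f(uv)g(1)$. For fixed $u$, the $v$ with $1+uv\in R^\times$ generate $R$ additively. Thus $f(u)g(v)=f(uv)g(1)$ for all $u,v$. Taking $u=1$ gives $g/g(1)=\phi$, and we are done.
\end{proof}

\subsection{The general case}

\begin{proposition}\label{prop:rigid}
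Let $q>9$. Let $M$ be an $\CH\otimes C$-module that is free of rank $\delta$ over $C$, and put $\bar M=M\otimes_C\kb$ for an embedding $C/\fm\subset\kb$. Suppose that exactly one composition factor $V$ of $\bar M$ has dimension greater than $1$, and that $\bar M=V$ if $\delta=3$. Then there is a ring homomorphism $R\to C$.
\end{proposition}

\begin{proof}
The group $\tG(R)$ acts on $M$ through $G(R)=K/K_n$. By Corollary \ref{cor:simple}(1), $V$ is irreducible under $\tG(\kk)$, and the other composition factors are trivial under it. By Lemma \ref{lem:small}, $V$ is a tensor product over $i$ of Frobenius twists of representations $L(\xi_i)$ of $G_i$, with $\xi_i$ restricted. Put $\xi=\sum\xi_i$. We index the weights of $V$ by those of $\bigotimes L(\xi_i)$.

Choose $\alpha\in\Delta$ with $m=\la\xi,\alpha^\vee\ra>0$. Then $m<p$, and $m\leq2$ by Lemma \ref{lem:small}. For $\beta\in\Delta\setminus\{\alpha\}$, put $y_\beta=\beta^\vee+s_\alpha(\beta^\vee)$. Each $y_\beta$ is a cocharacter of a single factor $G_i$, and together they span the hyperplane $\alpha^\perp$ in the rational span of the coroots.

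Let $S\subset\tG(R)$ be generated by the $y_\beta([a])$ with $a\in\kk^\times$. It is abelian of exponent dividing $q-1$, and it commutes with the subgroup $\SL_2(R)$ attached to $\alpha$. Let $M_1$ be the $S$-eigenspace of $M$ for the character lifting the action on the highest weight line of $V$. It is a direct summand of $M$, stable under $\SL_2(R)$.

Frobenius twists act on $\kk^\times$ by automorphisms. So a weight $\mu$ of $V$ contributes to $M_1$ if and only if $q-1$ divides $\la\xi-\mu,y_\beta\ra$ for all $\beta$. These integers have absolute value at most $4b$. We have $4b<q-1$, because $q\geq11$, and $q\geq27$ when $b=3$. So the condition is that $\xi-\mu$ be a multiple of $\alpha$.

In the same way, a trivial composition factor contributes only if $\xi$ is a multiple of $\alpha$. As $\xi$ is dominant, $\alpha$ then belongs to a factor of type $A_1$. But in that case $\delta=3$ and there is no trivial factor.

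Hence $M_1\otimes_C\kb$ is the sum of the weight spaces $\xi-j\alpha$ of $V$. This is a Frobenius twist of $\Sym^m\kb^2$. We absorb the twist in the identification of $C/\fm$ with $\kk$ and apply Lemma \ref{lem:sl2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
As recalled in the introduction, $(1)\Rightarrow(2)$ is proved in \cite[\S3]{Gan15}, and $(2)\Rightarrow(3)$ is clear. Assume (3), and put $R'=\CO'/\fp'^{n'}$. By Corollary \ref{cor:simple}(2), $q=q'$. So the hypotheses are symmetric in $F$ and $F'$. We show that

\smallskip
(a) there is a ring homomorphism $R\to R'$.
\smallskip

In case (A), Corollary \ref{cor:taut} makes $M=Y\otimes R'$ a module over $\CH'\otimes R'$. By \S\ref{sec:small} and Corollary \ref{cor:simple}(1), its reduction has exactly one composition factor of dimension greater than $1$, and it is simple if $\delta=3$. We view $M$ as an $\CH\otimes R'$-module through the given isomorphism. Then Proposition \ref{prop:rigid} gives (a).

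In case (B), we use $M=R'^d$ instead. Its reduction is absolutely simple, so it is a Serre weight of $\SL_d(\kk)$ of dimension $d$. Such a weight is a Frobenius twist of the standard representation or of its dual. After composing with an automorphism of $\SL_d$ and choosing a suitable isomorphism $\kk\cong\kk'$, the module $M$ is thus a deformation to $R'$ of the representation $\SL_d(R)\to\GL_d(\kk)$. By \cite[Theorem 1]{Dor}, the universal deformation ring of this representation is $R$ whenever $(d,q)$ is as in (B). This gives (a).

By symmetry there is also a homomorphism $R'\to R$. If $p\neq0$ in $R$, then $R\cong R'$ by Lemma \ref{lem:both}. Otherwise $R\cong\kk[t]/(t^n)$ and $R'\cong\kk[t]/(t^{n'})$, and it remains to show that $n=n'$.

The isomorphism in (3) is $\BZ_p$-linear, since the rings are $p$-adically separated. An embedding $\BZ_p\subset\BC$ then gives $\CH_\BC\cong\CH'_\BC$. By \cite[\S\S2--3]{BD}, the spectrum of the center of $\CH_\BC$ is the union of the Bernstein components with nonzero $K_n$-fixed vectors. Those of dimension $r$ are the principal series components. Over a general point of such a component there is exactly one simple module, and its dimension is
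$$\#\bigl(B(R)\backslash G(R)\bigr)=q^{(n-1)\dim G/B}\cdot\#\bigl(B(\kk)\backslash G(\kk)\bigr).$$
This number is therefore an invariant of $\CH_\BC$. As $q=q'$ and $G\neq B$, we get $n=n'$. \qed

\begin{remark}
Assume (A) or (B), and let $a\geq2$ and $p\notin\fp^n$. The same argument, with $C=R'/p^aR'$, shows that $\CH/p^a\CH\cong\CH'/p^a\CH'$ implies $R/p^aR\cong R'/p^aR'$.
\end{remark}

\section{Hecke algebras of deep level}\label{sec:deep}

\subsection{Passing to the limit}
Let $F$ be a finite extension of $\BQ_p$ and $G$ any connected reductive group over $F$. Let $(P,J_n)$ be either $(I,I_n)$, with $I$ an Iwahori subgroup, or $(K,K_n)$ if $G$ is split. The $J_n$ are open normal subgroups of $P$ that shrink to $\{1\}$. We use two further properties.
\begin{enumerate}
\item[(H1)] The degree $d(g)=\#J_ngJ_n/J_n$ is a power of $p$ that does not depend on $n\geq1$.
\item[(H2)] There is a finite set $\Sigma\subset G(F)$ such that, for every $n\geq1$, the $T_g$ with $g\in\Sigma$ generate the ring $\CH(G(F),J_n)$.
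\end{enumerate}
For $K_n$ these follow from \S\ref{sec:modp}, since $X^+$ is finitely generated and $K$ is topologically finitely generated. For $I_n$ they follow in the same way from \cite[\S4.1 and Corollary 4.3]{GH}. There it is shown that $d(g)$ is a power of $q$ depending only on $IgI$, and that the ring is generated by the double cosets of the elements of $I$ and of finitely many elements independent of $n$. Note that $d(gh)$ divides $d(g)d(h)$, by (H1) and the inequality $d(gh)\leq d(g)d(h)$.

\begin{lemma}\label{lem:deep}
Let $\rho$ be an algebraic representation of $G$ over $F$ such that the operators $A(g)=d(g)\rho(g)$ are bounded. Then they preserve some lattice $L$. For any such $L$ and any $m$, the map $T_g\mapsto A(g)$ makes $L/p^mL$ an $\CH(G(F),J_n)$-module for all large $n$.
\end{lemma}

\begin{proof}
The $\CO$-span of the $A(g)$ is a bounded ring, so it preserves a lattice. For large $n$, both $\rho(j)-1$ and $\rho(g)(\rho(j)-1)$ lie in $p^m\End(L)$ for all $j\in J_n$ and $g\in\Sigma$. Then the map is well defined. As $d(h)$ divides $c_xd(x)$, the right side of \eqref{eq:error} lies in $p^m\End(L)$ for all $g\in\Sigma$ and all $h$. This suffices by (H2).
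\end{proof}

\begin{lemma}\label{lem:limit}
Let $E/\BQ_p$ be finite. Let $\psi_i:\CH(G(F),J_{n_i})\to M_D(\CO_E/p^{m_i})$ be ring homomorphisms, with $D$ fixed and $n_i,m_i\to\infty$. Then there is a continuous representation $\sigma:G(F)\to\GL_D(E)$, with all $d(g)\sigma(g)$ integral, that has the following property. For each $m$ there are infinitely many $i$ such that
$$\psi_i(T_g)\equiv d(g)\sigma(g)\bmod p^m\qquad\text{for all }g\in\Sigma\cup P.$$
\end{lemma}

\begin{proof}
Fix a non-principal ultrafilter on the indices. Define $\sigma$ by $d(g)\sigma(g)=\lim_i\psi_i(T_g)$, the limit being taken along the ultrafilter in the compact ring $M_D(\CO_E)$.

Fix $m$. As $P$ is topologically finitely generated, there are only finitely many continuous homomorphisms $P\to\GL_D(\CO_E/p^m)$. They are all trivial on some open subgroup $P_m$. This gives the congruences and the continuity of $\sigma$ on $P$.

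Now fix $g,h\in G(F)$. For large $i$ we have $h^{-1}J_{n_i}h\subset P_m$. Every $x$ occurring in $T_gT_h$ then has the form $ghu$ with $u\in P_m$. So $T_x=T_{gh}T_u$ and $d(x)=d(gh)$. By Lemma \ref{lem:div},
$$\psi_i(T_g)\psi_i(T_h)\equiv\frac{d(g)d(h)}{d(gh)}\,\psi_i(T_{gh})\bmod p^m.$$
Hence $\sigma(g)\sigma(h)=\sigma(gh)$.
\end{proof}

\subsection{Continuous representations}\label{sec:cont}
We recall a standard fact. Suppose that all simple factors of the simply connected cover $\tG$ of the derived group are isotropic. Let $\sigma$ be a continuous finite-dimensional representation of $\tG(F)$ over $E$. Then $\sigma\otimes\bar E$ is a direct sum of representations
$$U=\bigotimes_{\tau:F\to\bar E}U_\tau,$$
where $U_\tau$ is an irreducible algebraic representation of $\tG\times_{F,\tau}\bar E$.

Indeed, $\sigma$ is locally analytic, and so $\sigma\otimes\bar E=\bigoplus_UU\otimes\Hom_{\Lie\tG}(U,\sigma\otimes\bar E)$. The multiplicity spaces are smooth and finite-dimensional. They are trivial because the group of $F$-points of each simple factor has no proper noncentral normal subgroup \cite[\S7.2]{PR}. The group $\Gal(\bar E/E)$ permutes the $U$ that occur, compatibly with its action on the embeddings $\tau$.

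\subsection{Proof of Theorem \ref{thm:iwahori}}
We first show that

\smallskip
(a) the operators $d(g)\Ad(g)$, for $g\in G(F)$, are bounded.
\smallskip

Choose a $\BZ_p$-lattice $\fj\subset\Lie G$ that $\exp$ maps bijectively, preserving normalized measures, onto an open subgroup $J$. The logarithm commutes with conjugation. So the index of $\fj\cap\Ad(g)^{-1}\fj$ in $\fj$ equals $d_J(g)=\#JgJ/J$. It kills the quotient, that is, $d_J(g)\Ad(g)\fj\subset\fj$. As $J$ and $I_1$ are commensurable, $d(g)/d_J(g)$ takes finitely many values. This proves (a).

Suppose now that there are isomorphisms for pairs of levels $(n_i,n_i')$ with $n_i,n_i'\to\infty$. By symmetry, it suffices to show that $F$ embeds in $F'$ over $\BQ_p$.

Apply Lemma \ref{lem:deep} to the adjoint representation of $G'$ on $\Lie\tG'$, with a lattice $L$. This representation is absolutely irreducible, so the $\CO'$-span of the $A(g)$ contains $p^c\End(L)$ for some $c$. Through the given isomorphisms we get homomorphisms
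$$\psi_i:\CH(G(F),I_{n_i})\to\End(L/p^{m_i}L),\qquad m_i\to\infty,$$
and the $\CO'$-span of each image contains $p^c\End(L/p^{m_i}L)$. Let $\sigma$ be given by Lemma \ref{lem:limit}. By that lemma with $m=c+1$, by (H2) and by Nakayama's lemma, the $\CO'$-algebra generated by the $d(g)\sigma(g)$ contains $p^c\End(L)$. So $\sigma$ is an absolutely irreducible representation of $G(F)$ over $F'$, of dimension $\dim\tG'=\dim\tG$.

Over $\bar F'$, the group $G(F)$ acts on $\tG$ by inner automorphisms. So $\sigma\otimes\bar F'$ is a multiple of a single $U=\bigotimes U_\tau$ as a representation of $\tG(F)$. Here $U$ is nontrivial, because the image of $\tG(F)$ contains the commutator subgroup of $G(F)$. By \eqref{eq:square}, exactly one $U_\tau$ is nontrivial. This $\tau$ is fixed by $\Gal(\bar F'/F')$, so $\tau(F)\subset F'$. \qed

\subsection{Proof of Theorem \ref{thm:morita}}
Suppose that there are Morita equivalences for pairs of levels $(n_i,n_i')$ with $n_i,n_i'\to\infty$. Again it suffices to show that $F$ embeds in $F'$ over $\BQ_p$. By Corollary \ref{cor:simple}(2), $q=q'$.

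The operators $A(g)$, for $g\in G(F')$, preserve $Y\otimes\CO'$, because $\ell(\lambda)\geq|\la\gamma,\lambda\ra|$ for every root $\gamma$. By Lemma \ref{lem:deep}, $Y\otimes\CO'/p^{m_i}$ is a module of level $n_i'$, for suitable $m_i\to\infty$. Let $M_i$ be the corresponding module over $\CH(G(F),K_{n_i})\otimes\CO'$.

The equivalence has the form $\Hom(\Pi,-)$ with $\Pi$ finitely generated projective, so $M_i$ is free of finite rank over $\CO'/p^{m_i}$. By Corollary \ref{cor:simple}, the $\tG(\CO)$-module $M_i\otimes\kb$ has the same length as $Y\otimes\kb$, and exactly one of its composition factors is nontrivial. These factors are restrictions of Serre weights, so the rank of $M_i$ is bounded. We may assume that it is constant. Lemma \ref{lem:limit} then gives a continuous representation $\sigma$ of $G(F)$ over $F'$ such that

\smallskip
(a) the reduction of $\sigma$ to $\kb$, as a $\tG(\CO)$-module, has the same length as $Y\otimes\kb$ and exactly one nontrivial composition factor.
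\smallskip

We also need the following.

\smallskip
(b) The reduction of a nontrivial continuous finite-dimensional $p$-adic representation of $\tG(F)$ has a nontrivial composition factor under $\tG(\CO)$.
\smallskip

To see this, choose $s\in\tG(\CO)$ of finite order prime to $p$ and noncentral in every $G_i$. For instance, lift an element of order $q+1$ from a root subgroup $\SL_2(\kk)$ of each factor. If all composition factors are trivial, then $s$ acts trivially on the reduction, hence on the representation. But the conjugates of $s$ generate $\tG(F)$. This proves (b).

By (a), (b) and \S\ref{sec:cont}, exactly one summand $U=\bigotimes U_\tau$ of $\sigma\otimes\bar F'$ is nontrivial. The highest weight of $U_\tau$ is thus constant on the orbits of $\Gal(\bar F'/F')$.

Suppose that $F$ does not embed in $F'$. Then some orbit contains two embeddings $\tau\neq\tau'$ with $U_\tau$ nontrivial. Since $q=q'$, they induce the same embedding of $\kk$. So $U_\tau$ and $U_{\tau'}$ have the same semisimplified reduction. Write $U=U_\tau\otimes U_{\tau'}\otimes U_1$. Then $U$ has the same semisimplified reduction as
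$$\bigl(\Sym^2U_\tau\otimes U_1\bigr)\oplus\bigl(\textstyle\bigwedge^2U_\tau\otimes U_1\bigr).$$
The first summand is nontrivial. By (a) and (b), the second is trivial, which forces $\dim U_\tau=2$. Hence $G$ has a factor of type $A_1$, and $\delta=3$. Now the reduction of $U_\tau\otimes U_\tau$ has length $2$ for odd $p$ and length $3$ for $p=2$. In both cases this exceeds the length of $Y\otimes\kb$ given in \S\ref{sec:small}, which contradicts (a). \qed

\end{document}
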